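\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{condition}[lemma]{Condition}
\newtheorem{example}[lemma]{Example}
\newtheorem{step}{Step}
\newcommand{\Prob}{\mathbf P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\To}{\Rightarrow}

\title{Clairvoyant scheduling of a positive density of random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tokens perform independent random walks on a finite graph. A demon who knows the walks in advance decides which token moves next. She must move every token infinitely often and never put two on the same vertex. G\'acs proved that she succeeds with positive probability for two tokens on a large complete graph. We show that she can handle $cn$ tokens on every large connected regular graph with $n$ vertices and degree at least $(\log n)^4$, and on the hypercube. This order is optimal. On bounded-degree expanders she can handle $cn/\log\log n$ tokens, and on tori of dimension at least three, $n/(\log n)^{O(1)}$. The proof combines a local scheduling rule with a theorem on dependent percolation in $k$ dimensions, in which the density of obstacles need only be polynomially small in $k$.
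\end{abstract}

\section{Introduction}

\subsection{The model}

Let $G$ be a connected regular graph with $n$ vertices, and let $P$ be the transition matrix of its simple random walk. Let $X_1,\dots,X_k$ be independent random walks on $G$, each started at a uniform vertex. We think of $X_i$ as the route of a token.

A point $z\in\Z_+^k$ is \emph{open} if the vertices $X_1(z_1),\dots,X_k(z_k)$ are distinct. An \emph{open path} is a sequence of open points, each obtained from the previous one by increasing one coordinate by $1$. The walks are \emph{compatible} if there is an infinite open path from the origin along which every coordinate tends to infinity. Let $\kappa(G)$ be the largest $k$ for which this has positive probability.

\begin{theorem}[Main]\label{thm:main}
There are absolute constants $c>0$ and $n_0$ with the following property. If $n\ge n_0$ and the integer $b\ge1$ satisfies
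\begin{equation}\label{eq:hyp}
 b\cdot\max_{u,v}P^b(u,v)\le(\log n)^{-4},
\end{equation}
then $\kappa(G)\ge\lfloor cn/b\rfloor$.
\end{theorem}

The hypothesis concerns only the first $b$ steps of the walk. The graph may have narrow bottlenecks, and the number of tokens may be far larger than the degree.

\begin{corollary}\label{cor:examples}
The following hold for large $n$.
\begin{enumerate}
\item[(a)] If $G$ has degree at least $(\log n)^4$, or is a hypercube, then $\kappa(G)\ge c'n$ for an absolute constant $c'>0$.
\item[(b)] If the spectral gap of $P$ is at least $\gamma>0$, then $\kappa(G)\ge c_\gamma n/\log\log n$.
\item[(c)] If $G$ is a cubic torus of fixed dimension $\nu\ge3$, then $\kappa(G)\ge c_\nu n/(\log n)^{8/(\nu-2)}$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (a) take $b=1$, or $b=10$ for the hypercube, where $P^{10}(u,v)=O((\log n)^{-5})$. In (b), the largest entry of $P^{2t}$ is on the diagonal, and even return probabilities are nonincreasing. So this entry is at most twice the corresponding entry for the lazy walk, hence at most $2(1-\gamma/2)^{2t}+2/n$. Take $b=O_\gamma(\log\log n)$. In (c) use the standard bound $P^t(u,v)\le C_\nu(t^{-\nu/2}+1/n)$.
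\end{proof}

Trivially $\kappa(G)\le n$, so (a) has the optimal order. Proposition~\ref{prop:upper} improves the upper bound to $n-2$. In (b) and (c) we do not know whether the logarithmic factors are needed. Our constants are poor, and the conjecture that two walks can be scheduled on $K_4$ or $K_5$ is not settled here.

The question comes from Coppersmith, Tetali and Winkler \cite{CTW}, who studied leader election by tokens that merge when they meet. They conjectured that a clairvoyant scheduler can keep two tokens apart on a large complete graph. G\'acs \cite{G11} proved this, and Basu, Sidoravicius and Sly \cite{BSS} gave a second proof. G\'acs pointed to the problems of identifying the graphs on which scheduling is possible, and of handling three walks. The authors of \cite{BSS} expected their method to extend to other graphs and to several walks. We know of no published result in either direction.

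The proof has four main ideas.
\begin{enumerate}
\item A token may run ahead of its timetable, skipping the resting places that other tokens need. This local rule works for a time polynomial in $n$, with very high probability.
\item We cut the routes into pieces in such a way that the rule still works when the route of any one token is chosen by an adversary.
\item The occasional failures of the rule form a dependent percolation in $\Z^k$. We avoid them by renormalization.
\item Each level of the renormalization examines only polynomially many paths. This is what allows $k$ to be of order $n$.
\end{enumerate}

\subsection{Related synchronization problems}

If the demon may also move tokens backwards, two walks on $K_n$ can be kept apart exactly when $n\ge4$; see Winkler \cite{W} and Balister, Bollob\'as and Stacey \cite{BBS}. In avoidance coupling \cite{AHMWW} many walks avoid each other, but they are allowed to be dependent. Multiscale methods have also solved the problems of compatible binary sequences \cite{G04} and of Lipschitz embedding \cite{BS}, both for two sequences.

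Our renormalization takes the notions of trap, barrier, wall and hole from \cite{G11}. From Basu and Sly \cite{BS} it takes the idea of controlling the tail of a conditional crossing probability, and of improving that tail by trying many crossing places.

\subsection{A percolation}\label{sec:perc}

Let $\xi^i_s$, for $1\le i\le k$ and $s\in\Z$, be independent \emph{letters} from a countable alphabet, with a law that does not depend on $s$. Write $\xi^i$ for the $i$th sequence, $\one=(1,\dots,1)$, and $e_i$ for the $i$th unit vector.

A \emph{network} is a random transitive relation $z\To z'$ on $\Z^k$ which can hold only when $z\le z'$ coordinatewise. The event $z\To z'$ must be a function of the words $(\xi^i_{z_i},\dots,\xi^i_{z'_i})$, $1\le i\le k$, and this function may depend only on $z'-z$. A \emph{straight edge} is a pair $(z,z+\one)$. An \emph{$m$-kink} is a pair $(z,z+m\one+e_i)$. Such a pair is \emph{open} if the relation holds for it, and \emph{closed} otherwise.

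\begin{theorem}[Percolation]\label{thm:perc}
There is an absolute constant $L_0$ with the following property. Let $L\ge L_0$ be an integer and $2\le k\le\sqrt L$. Suppose that
\begin{enumerate}
\item[(a)] $\Prob(e\text{ is closed}\mid\xi^i)\le L^{-200}$ almost surely, for every straight edge $e$ and every $i$;
\item[(b)] every $2$-kink is closed with probability at most $L^{-200}$.
\end{enumerate}
Then, with probability at least $1/2$, there are $t_0=0,t_1,t_2,\ldots\to\infty$ with $t_j\one\To t_{j+1}\one$ for all $j$.
\end{theorem}

\section{Outline of the proof}

\subsection{Renormalization}

To prove Theorem~\ref{thm:perc} we group letters into blocks and regard the blocks as the letters of a new network. Two kinds of obstacle appear. A \emph{trap} is a closed edge that is unlikely given any single sequence. It can be avoided by shifting the sequences relative to each other. A \emph{wall} is a stretch of one sequence that is hard to cross. It cannot be avoided, so we need a \emph{hole}: a favourable choice of letters in the other sequences.

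We try many parallel \emph{lanes}, placed so that edges on different lanes share letters in at most one sequence. Few lanes contain traps, and many have holes in all the walls, unless the walls are exceptionally numerous or hard. The exceptional stretches become the walls of the next level.

\subsection{Application to our case}

\begin{lemma}[Main]\label{lem:main}
Assume \eqref{eq:hyp}, with $n$ large and $2\le k\le cn/b$. The walks can be generated from letters as in Section~\ref{sec:perc}, and there are random points $\alpha(z)$, $z\in\Z^k$, such that:
\begin{enumerate}
\item[(a)] the existence of an open path from $\alpha(z)$ to $\alpha(z')$, for $z\le z'$, defines a network satisfying the hypotheses of Theorem~\ref{thm:perc} with $L=n^2$;
\item[(b)] $\alpha(0)\in\Z_+^k$, and every coordinate of $\alpha(t\one)$ tends to infinity with $t$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
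We may assume that $k=\lfloor cn/b\rfloor\ge2$. By the lemma and Theorem~\ref{thm:perc}, with probability at least $1/2$ an open path starts at $\alpha(0)$ and tends to infinity in every coordinate. Hence some fixed $w\in\Z_+^k$ is the start of such a path with positive probability. The walks $X_i(w_i+\cdot)$ have the same joint law as the original ones.
\end{proof}

\subsection{The rest of the paper}

Section~\ref{sec:sound} states the conditions preserved by renormalization. Section~\ref{sec:scale} defines the scale-up, and Section~\ref{sec:bounds} proves its probability bounds and Theorem~\ref{thm:perc}. Section~\ref{sec:rule}, which can be read independently, analyses the local rule. Section~\ref{sec:mainproof} proves Lemma~\ref{lem:main}. Throughout, $C$ denotes an absolute constant whose value may change.

\section{Sound networks}\label{sec:sound}

Fix a large integer $L$, with $2\le k\le\sqrt L$, and put $\delta=L^{-100}$.

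\begin{definition}[Bad positions]
Position $s$ is \emph{bad} for sequence $i$ if a straight edge $(z,z+\one)$ with $z_i=s$ is closed with probability greater than $\delta$, given $\xi^i$. This depends only on $\xi^i_s$ and $\xi^i_{s+1}$. We then call $\{s,s+1\}$ a \emph{bad pair}.
\end{definition}

\begin{definition}[Holes]\label{def:hole}
Let $x=x_0\dots x_\ell$, $\ell\ge1$, be a word for sequence $i$. A \emph{hole} for $x$ is an event $\Gamma$ of positive probability, determined by the letters $\xi^j_s$ with $j\ne i$ and $0<s<\ell$, such that
\[
 \Prob\bigl(0\To\ell\one\bigm|\xi^i_0\dots\xi^i_\ell=x,\ \Gamma\bigr)\ge0.999.
\]
\end{definition}

A hole does not constrain the two ends. This will let us join several holes together. We write $|x|$ for the number of letters of $x$, and $\Prob(x)$ for its probability.

\begin{condition}[Soundness]\label{cond:sound}
A network is \emph{$(L,m)$-sound}, where $1\le m\le L$, if the following hold.
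\begin{enumerate}
\item Every straight edge and every $m$-kink is closed with probability at most $\delta^2$.
\item For each $i$ there is a set $\cB_i$ of words, called \emph{barriers}. Each barrier $x$ has a chosen hole, of probability $h(x)$, and
\begin{equation}\label{eq:barrier}
 \sum_{x\in\cB_i}\Prob(x)\,h(x)^{-500}e^{|x|}\le\delta .
\end{equation}
\item Almost surely each $\xi^i$ has a family of disjoint occurrences of barriers, called \emph{walls}, such that every bad pair lies inside a wall.
\end{enumerate}
\end{condition}

By Markov's inequality, a position in a sound network is bad with probability at most $\delta$.

\begin{example}[Base case]\label{ex:base}
The network of Theorem~\ref{thm:perc} has no bad positions. It is $(L,2)$-sound, with no barriers.
\end{example}

\section{The scaled-up structure}\label{sec:scale}

Let an $(L,m)$-sound network be given. Put
\[
 L^*=L^2,\qquad\delta^*=\delta^2,\qquad m^*=11(m+2)\le L^*,
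\]
\[
 R=L^{13},\qquad H=L^{15},\qquad D=L^{17},\qquad N=L^{18}.
\]
We construct a new network and will show that it is $(L^*,m^*)$-sound.

\subsection{The scale-up construction}

\begin{step}[Lanes]
For $0\le\rho<R$ let $o^\rho=3L\rho\cdot(1,2,\dots,k)$. Its coordinates lie in $[0,H]$. \emph{Lane} $\rho$ consists of the points $t\one+o^\rho$, and $t$ is called the \emph{time}. A time interval $[t,t']$ is \emph{crossed} on lane $\rho$ if $t\one+o^\rho\To t'\one+o^\rho$. An interval $I$ of sequence $i$ occupies the times $I-o^\rho_i$ on this lane.
\end{step}

\begin{step}[Zones]
\emph{Block} $s$ of a sequence consists of its letters $sN,\dots,(s+1)N-1$. For $z\in\Z^k$ and $1\le u\le11$, \emph{zone} $u$ of $z$ has centre $y=Nz+5uD\one$. The zone is \emph{clear} if
\[
 y-D\one+o^\rho\To y\To y+D\one+o^\rho\qquad\text{for all }\rho,
\]
and no position within distance $2D$ of $y_i$ is bad for sequence $i$, for any $i$.

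The eleven zones of $z$ depend on disjoint sets of letters, all in the blocks $z_i$. Since $D\ge H+mkH$, each vector $D\one\pm o^\rho$ is a sum of at most $D$ straight edges and $m$-kinks. Therefore
\begin{equation}\label{eq:clear}
 \Prob(\text{a given zone is not clear})\le2RD\delta^2+5kD\delta\le L^{18}\delta .
\end{equation}
\end{step}

\begin{step}[The new network]
The \emph{anchor} $a(z)$ is the centre of the first clear zone of $z$, or of zone $1$ if none is clear. For $z\le z'$ define $z\To^*z'$ to mean $a(z)\To a(z')$. This is a network whose letters are the blocks.
\end{step}

\begin{step}[New barriers]
Fix $i$. Call block $s$ of $\xi^i$ \emph{bad$^*$} if it is a bad position of the new network, with threshold $\delta^*$. Call it \emph{dirty} if, given $\xi^i$, zone $1$ of a point $z$ with $z_i=s$ fails to be clear with probability greater than $10^{-5}$. Call it \emph{flawed} if it is bad$^*$ or dirty. Being flawed depends only on blocks $s$ and $s+1$.

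Let $x$ be a word of blocks numbered $0,\dots,\ell$, with $\ell\ge4$. We put $x$ in $\cB_i^*$ if there are disjoint occurrences $W_1,\dots,W_r$ of old barriers, $r\ge0$, inside blocks $2,\dots,\ell-2$, such that:
\begin{enumerate}
\item[(a)] every bad pair in $x$ lies inside some $W_j$;
\item[(b)] blocks $0$ and $\ell$ are not dirty;
\item[(c)] one of the blocks $2,\dots,\ell-2$ is bad$^*$;
\item[(d)] every block of $x$ is within distance $2$ of a block in $2,\dots,\ell-2$ that is flawed or meets some $W_j$.
\end{enumerate}
For each such $x$ we fix one choice of $W_1,\dots,W_r$. The hole of $x$ is constructed in Lemma~\ref{lem:hole}.
\end{step}

\subsection{Combinatorial properties}

Let $x\in\cB^*_i$. Choose a maximal family of pairs of blocks $\{s,s+1\}$, with $s\in[2,\ell-2]$ flawed, that are disjoint from each other and from the blocks meeting the $W_j$. These pairs and the $W_j$ are the \emph{items} of $x$. Let $u\ge1$ be their number. By (d) and maximality, every block of $x$ is within distance $3$ of a block meeting an item. Hence
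\begin{equation}\label{eq:length}
 \ell+1\le8u+\sum_j|W_j|/N .
\end{equation}
We call $x$ \emph{simple} if $u\le10$ and all $|W_j|\le L$. In that case $\ell+1\le81$.

On lane $\rho$, an interval $I$ of sequence $i$ \emph{faces} the letters $I+3L\rho(j-i)$ of each sequence $j\ne i$. These are the other letters on which its crossing depends.

\begin{lemma}[Separated lanes]\label{lem:lanes}
Take at most $10$ intervals, each of at most $L$ letters and each in some sequence. Suppose that intervals in the same sequence are disjoint. Then there are at least $R/(200k)$ lanes such that:
\begin{enumerate}
\item[(a)] on each of them the intervals occupy disjoint times;
\item[(b)] the sets of letters faced by the intervals on these lanes are disjoint from each other and from the intervals.
\end{enumerate}
\end{lemma}

\begin{proof}
Changing the lane moves a faced interval by at least $3L$. So two intervals in different sequences have overlapping times on at most one lane. Discard these lanes, at most $45$ in number. On a remaining lane, the faced sets are disjoint from each other and from the intervals.

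Now fix a lane $\rho$, two intervals $I,I'$, possibly equal, and a sequence containing neither. In that sequence, the letters faced by $I$ on lane $\rho$ meet those faced by $I'$ on at most one lane. So each lane conflicts with at most $100k$ others, and we can choose lanes greedily.
\end{proof}

\section{Probability bounds after scale-up}\label{sec:bounds}

\subsection{Bounds on edges}

\begin{lemma}\label{lem:straight}
A straight edge of the new network is closed with probability at most $5\delta^5$.
\end{lemma}

\begin{proof}
Consider the edge $(0,\one)$. We exclude five events, each of probability at most $\delta^5$. In this proof, ``occurrence'' means an occurrence of a barrier that meets $[0,2N)$, in any sequence.

\smallskip\noindent
1. \emph{One of the points $0$ and $\one$ has no clear zone.} By \eqref{eq:clear} the probability is at most $2(L^{18}\delta)^{11}$.

\smallskip\noindent
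2. \emph{Some occurrence has more than $L$ letters or has $h<1/L$.} By \eqref{eq:barrier} the probability is at most $2kN\delta(Le^{-L}+L^{-500})$.

\smallskip\noindent
3. \emph{There are $11$ disjoint occurrences of at most $L$ letters each.} They are independent, so the probability is at most $(3kN\delta)^{11}$.

\smallskip\noindent
4. \emph{At least $L$ lanes contain a trap starting at a time in $[0,2N)$.} Here a trap is a closed straight edge $(z,z+\one)$ such that, for every $i$, position $z_i$ is not bad for sequence $i$.

Straight edges on different lanes share letters in at most one sequence. Indeed, sharing in sequences $i\ne j$ would force $3L|\rho-\rho'||i-j|\le2$. Pick traps on $L$ different lanes, and among them a maximal family with pairwise disjoint letters. If this family has at most $10$ members, then one of its at most $20k$ letters belongs to at least $L/(20k)\ge11$ of the traps. In either case there are an index $i$ and $11$ traps whose letters are pairwise disjoint outside sequence $i$.

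Given $\xi^i$, eleven such edges are independent, and each is a trap with probability at most $\delta$. So the event has probability at most $k(2NR\delta)^{11}$.

\smallskip\noindent
5. \emph{For some family of at most $10$ disjoint occurrences, each with at most $L$ letters and $h\ge1/L$, fewer than $L$ lanes are passable.} A lane is passable if the occurrences occupy disjoint times on it and all of them are crossed.

There are at most $L^{200}$ choices for the positions of the family. Fix one, and condition on the letters in these positions. On the lanes of Lemma~\ref{lem:lanes} all the crossings are independent, and each has probability at least $0.999/L$. The number of passable lanes thus dominates a binomial variable with mean at least $RL^{-10}/(400k)\ge L^2$. It is less than $L$ with probability at most $e^{-L}$.

\smallskip
Suppose that none of the five events occurs. The anchors are centres $t\one$ and $t'\one$ of clear zones. Consider all walls that contain a bad pair starting in $[t,t']$. There are at most $10$, each with at most $L$ letters and $h\ge1/L$. Since the zones are clear and $D\ge L+H$, these walls occupy times inside $[t+D,t'-D]$ on every lane.

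Some passable lane has no trap. On this lane, a straight edge in $[t+D,t'-D]$ that is not inside the time interval of one of these walls has no bad coordinate, so it is open. Hence $[t+D,t'-D]$ is crossed. The clear zones connect this crossing to both anchors.
\end{proof}

By this lemma, \eqref{eq:clear} and Markov's inequality,
\begin{equation}\label{eq:flawed}
 \Prob(\text{a block is bad}^*)\le5\delta^3,\qquad
 \Prob(\text{a block is flawed})\le L^{19}\delta .
\end{equation}

\begin{lemma}\label{lem:kink}
An $m^*$-kink of the new network is closed with probability at most $\delta^4$.
\end{lemma}

\begin{proof}
Consider the kink $(0,m^*\one+e_i)$. For $0\le u\le10$ put $z=u(m+2)\one$ and $z'=z+m\one+e_i$. Say that attempt $u$ succeeds if zone $1$ is clear for both $z$ and $z'$, and the $N$ consecutive $m$-kinks joining the two centres are open. Then $z\To^*z'$.

The attempts use disjoint blocks, and each fails with probability at most $3L^{18}\delta$. One successful attempt suffices if the new straight edges starting at $t\one$ and $t\one+e_i$, $0\le t<m^*$, are all open. The failure probability is therefore at most $(3L^{18}\delta)^{11}+10m^*\delta^5\le\delta^4$.
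\end{proof}

\subsection{Lower bounds on holes}

\begin{lemma}\label{lem:hole}
Let $x\in\cB_i^*$ and put $\Pi=\prod_jh(W_j)$. Then $x$ has a hole in the new network with
\begin{equation}\label{eq:hole1}
 h(x)\ge0.998^{\,2r+\ell+3}\,\Pi .
\end{equation}
If $x$ is simple, it has a hole with
\begin{equation}\label{eq:hole2}
 h(x)\ge\tfrac12\min(L\Pi,\tfrac14).
\end{equation}
\end{lemma}

\begin{proof}
Condition throughout on blocks $0,\dots,\ell$ of $\xi^i$ spelling $x$. Put $t_-=N$ and $t_+=\ell N-H-1$. On every lane, the times in $[t_-,t_+]$ involve only blocks $1,\dots,\ell-1$.

\smallskip\noindent
1. \emph{The middle of a lane.} Let $\Gamma_\rho$ be the event that the holes of all the $W_j$ occur on lane $\rho$. It has probability $\Pi$. Divide $[t_-,t_+]$ into at most $2r+\ell+3$ consecutive intervals that share their endpoints. They are the time intervals of the $W_j$ and further intervals of length at most $N$. We take the first and the last to be of the latter kind, and of length $D$.

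Given $\Gamma_\rho$, each interval fails to be crossed with probability at most $0.001$. For the $W_j$ this is Definition~\ref{def:hole}. The other intervals contain no bad pair of $x$ and no letter constrained by a hole, so their failure probability is at most $N\delta$. Given $\Gamma_\rho$, each crossing is also independent of the family of all non-adjacent crossings.

We apply the Lov\'asz Local Lemma with all weights $0.002$, in the conditional form established in its proof \cite[Lemma 5.1.1]{AS}. It says that each crossing has probability at least $0.998$, given $\Gamma_\rho$ and any set of the other crossings. Let $A_\rho$ be the event that $\Gamma_\rho$ holds and all the intervals are crossed. Then
\[
 \Prob(A_\rho)\ge0.998^{\,2r+\ell+3}\,\Pi .
\]

\noindent
2. \emph{The ends.} Let $O$ be the event that zone $1$ is clear for both $0$ and $\ell\one$, and that on every lane all straight edges in the time intervals $[6D,t_-]$ and $[t_+,\ell N+4D]$ are open. These edges involve no bad pair of $x$, and the end blocks are not dirty. So
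\[
 \Prob(O^c)\le2\cdot10^{-5}+2NR\delta\le3\cdot10^{-5}.
\]
The event $O\cap A_\rho$ implies $0\To^*\ell\one$. Moreover, $O$ depends only on letters at positions at most $N+H$ or at least $t_+$. It is therefore independent of $\Gamma_\rho$ together with all the crossings on lane $\rho$ except the first and the last.

\smallskip\noindent
3. \emph{The general case.} By parts 1 and 2, $\Prob(O^c\mid A_0)\le\Prob(O^c)/0.998^2<0.001$. Thus $A_0$ is a hole satisfying \eqref{eq:hole1}.

\smallskip\noindent
4. \emph{Simple barriers.} Now $2r+\ell+3\le103$, so $\Prob(A_\rho)\ge3\Pi/4$. Put
\[
 R'=\max\bigl(1,\min(L,\lfloor1/(2\Pi)\rfloor)\bigr),
 \qquad\text{so that}\qquad R'\Pi\ge\min(L\Pi,\tfrac14).
\]
Choose $R'$ of the lanes given by Lemma~\ref{lem:lanes} for $W_1,\dots,W_r$. Their events $\Gamma_\rho$ are independent, so $\Prob(A_\rho\cap A_{\rho'})\le\Pi^2$. Let $\Gamma$ be the union of their events $A_\rho$. Bonferroni's inequality gives $\Prob(\Gamma)\ge R'\Pi/2$. Also
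\[
 \Prob(\Gamma\cap O^c)\le\sum_\rho\Prob(\Gamma_\rho\cap O^c)
 =R'\Pi\,\Prob(O^c)\le0.001\,\Prob(\Gamma).
\]
So $\Gamma$ is a hole satisfying \eqref{eq:hole2}.
\end{proof}

We use the second hole for simple barriers and the first for all others.

\subsection{Bounds on walls}

\begin{lemma}\label{lem:walls}
The new network satisfies parts 2 and 3 of Condition~\ref{cond:sound}, with $\delta^*$ in place of $\delta$.
\end{lemma}

\begin{proof}
1. \emph{Counting by items.} List the items of a new barrier from left to right. Given the previous item, the next has at most $8N$ possible starting positions. After the last item there are at most $4$ choices for the end of the word. Different items depend on disjoint letters. So by \eqref{eq:barrier} and \eqref{eq:flawed}, for any fixed constant $C$ and large $L$,
\begin{equation}\label{eq:items}
 \sum_{x\text{ with }u\text{ items}}\Prob(x)\,C^u\prod_jh(W_j)^{-500}e^{|W_j|}
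 \le4\bigl(8CN(\delta+L^{19}\delta)\bigr)^u\le4\delta^{u/2}.
\end{equation}

\noindent
2. \emph{Barriers that are not simple.} By \eqref{eq:length} and \eqref{eq:hole1}, and since $N$ is large,
\[
 h(x)^{-500}e^{\ell+1}\le C^u\prod_jh(W_j)^{-500}e^{|W_j|/2}.
\]
Either $u\ge11$, or some $|W_j|>L$. In the second case we gain a factor $e^{-L/2}$ over \eqref{eq:items}. These barriers therefore contribute at most $5\delta^{11/2}+5e^{-L/2}$ to the sum in \eqref{eq:barrier}.

\smallskip\noindent
3. \emph{Simple barriers.} By \eqref{eq:hole2} and $\ell+1\le81$,
\[
 h(x)^{-500}e^{\ell+1}\le C+CL^{-500}\Pi^{-500}.
\]
Each simple barrier has a bad$^*$ block among its at most $81$ blocks. So the first term contributes at most $C\delta^3$, by \eqref{eq:flawed}. The second contributes at most $CL^{-500}$, by \eqref{eq:items}. The total from parts 2 and 3 is less than $\delta^2=\delta^*$.

\smallskip\noindent
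4. \emph{New walls.} Mark every block of $\xi^i$ that is flawed or meets an old wall. By \eqref{eq:barrier} and \eqref{eq:flawed}, with positive probability four given consecutive blocks are not flawed and meet no occurrence of a barrier. By ergodicity, runs of four unmarked blocks occur infinitely often in both directions.

Split the marked blocks into finite groups at all such runs, and extend each group by two unmarked blocks on each side. The extended groups are disjoint. Each one that contains a bad$^*$ block spells a word of $\cB^*_i$, and together these contain all bad pairs of the new network.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:perc}}

By Lemmas~\ref{lem:straight}, \ref{lem:kink} and~\ref{lem:walls}, scale-up preserves soundness. Starting from Example~\ref{ex:base}, we obtain sound networks with parameters $L_j=L^{2^j}$, $j\ge0$. Let $N_j=L_j^{18}$.

With probability at least $1-\sum_jN_jL_j^{-200}\ge1/2$, at every level $j$ all straight edges between $0$ and $N_j\one$ are open. On this event, at level $j$ the point $0$ is connected to the anchor of the point $0$ of level $j+1$.

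Taking anchors repeatedly maps the point $0$ of level $j$ to a point $t_j\one$ of the original network, and it preserves the relation. So $t_j\one\To t_{j+1}\one$ for all $j$. Every anchor of $0$ has positive coordinates, which gives $t_{j+1}\ge N_0\cdots N_{j-1}\to\infty$. \qed

\section{The local rule}\label{sec:rule}

We return to the walks and assume \eqref{eq:hyp}. Put
\[
 \eps=\max_{u,v}P^b(u,v),\qquad M=\lceil1000\log n\rceil .
\]
Then $P^t(u,v)\le\eps$ for all $t\ge b$. Also $bM^3\eps=o(1)$, and hence $bM^3<n$, because $\eps\ge1/n$. Here and below $o(1)$ is uniform in $G$, $b$ and $k$ as $n\to\infty$. Logarithms are natural, so $2^{-M}\le n^{-690}$.

\subsection{Pieces and letters}\label{sec:letters}

Call vertices $u,v$ \emph{close} if $\sum_{0\le t<b}P^t(u,v)>M^{-2}$, and \emph{far} otherwise. This is symmetric. Each vertex is close to itself, and to at most $bM^2$ vertices in all. If $u$ and $v$ are far, then
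\begin{equation}\label{eq:far}
 \Prob(\text{the walk from $u$ visits $v$ within $t$ steps})\le M^{-2}+t\eps .
\end{equation}

\begin{definition}[Pieces and units]
Run the walk for $M$ \emph{units} of $b$ steps each. If at least $11M/12$ of the unit ends are pairwise far, these steps form a \emph{regular piece}.

Otherwise, discard this division and keep walking. From now on select each vertex that is far from all those already selected, until $M$ have been selected. The whole stretch is then an \emph{irregular piece}. Its $M$ units end at the moments of selection.
\end{definition}

The selection ends almost surely, since $bM^3<n$. Every piece, regular or not, has $M$ units, and all but at most $M/12$ of their ends are pairwise far. Every piece visits at most $Mb+1+bM^3\le2bM^3-2$ vertices.

Given the past, the end of a unit of $b$ steps is close to an earlier unit end of the same piece with probability at most $bM^3\eps=o(1)$. Therefore, given the past,
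\begin{equation}\label{eq:irregular}
 \Prob(\text{a piece is irregular})\le2^M\,o(1)^{M/12}\le2^{-M}.
\end{equation}

Put $W=2n^4$. We cut each walk repeatedly into a \emph{head} of $W$ pieces, a \emph{tail} of $W$ pieces and a \emph{link} of at most two steps. The link is an exact stopping rule in the sense of \cite{LW}.

\begin{lemma}\label{lem:link}
The link can be chosen so that its last vertex is uniform and independent of everything before the tail. Its first step is taken according to an independent fair coin. A further, correcting step is taken with conditional probability at most $n^{-600}$.
\end{lemma}

\begin{proof}
The walk on a connected graph with at most $2n$ vertices has spectral gap at least $(2n)^{-3}$, by the canonical paths bound \cite[Chapter 13]{LP}. Apply this to $G$, or to its bipartite double cover if $G$ is not bipartite. It follows that all eigenvalues of $P$ other than $\pm1$ have modulus at most $1-(2n)^{-3}$.

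Fix the first vertex of the tail. Let $\mu$ be the law of the position after the tail and the coin step, and let $\pi$ be uniform. The coin step removes the eigenvalue $-1$. With \eqref{eq:irregular} we get
\[
 \|\mu-\pi\|_1\le2W2^{-M}+ne^{-n/4}\le n^{-680}.
\]
The equation $f(I-P)=\mu-\pi$ has a solution with $\|f\|_\infty\le(2n)^3n^{-680}$. After adding a constant to $f$, we have $0\le f\le n^{-600}\mu$. From vertex $v$ take the correcting step with probability $f(v)/\mu(v)$. The resulting law is $\mu-f+fP=\pi$.
\end{proof}

The heads are now independent and identically distributed. Given all heads, the tails with their links are independent, and the law of each depends only on its two end vertices.

We define a \emph{letter} to be a head together with, for every vertex $v$, an independent sample of the following tail and link conditioned to end at $v$. Independent letters generate the walk: we always use the sample that ends where the next head begins. The walk starts at the head of letter $0$. When dividing it into units, we count each link as part of the unit that follows it.

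\subsection{Certificates}

Suppose that the $k$ routes have been divided into units, numbered by consecutive integers. Let $U_j(t)$ be the set of vertices of unit $t$ of token $j$, including both ends, and let $y_j(t)$ be its last vertex.

The timetable places token $j$ at $y_j(T)$ at time $T$. If another token needs that vertex, token $j$ runs further ahead. A certificate is a list of reasons for doing so.

\begin{definition}[Certificates]\label{def:cert}
A \emph{certificate} is a finite set $\cS$ of \emph{points} $(j,s)$, where $s$ is called the \emph{index}. Each point has a \emph{time} $\tau=\tau(j,s)\le s$ and a \emph{blocker} $(j',t)$, with $j'\ne j$, $t\ge\tau$ and $y_j(s)\in U_{j'}(t)$. We require the following.
\begin{enumerate}
\item[(a)] If $s>\tau$, then $(j,s-1)\in\cS$ and $\tau(j,s-1)\le\tau$.
\item[(b)] If $t>\tau+1$, then $(j',t-1)\in\cS$ and $\tau(j',t-1)\le\tau+1$.
\item[(c)] Draw arrows from $(j,s)$ to the points required by (a) and (b). Then all of $\cS$ can be reached from one point, the \emph{root}.
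\end{enumerate}
The certificate is \emph{small} if $|\cS|\le M$, and \emph{large} if $M<|\cS|\le2M+1$.
\end{definition}

By (a), a point $(j,s)$ of time $\tau$ is accompanied by all $(j,s')$ with $\tau\le s'\le s$, and their times are at most $\tau$. In case (b), the points $(j',s')$ with $\tau+1\le s'<t$ are present as well. It follows that the indices of a certificate form an interval. The indices of its blockers lie in this interval or immediately above it.

\begin{definition}[The rule]
A point is \emph{skipped by time $T$} if it belongs to some small certificate in which its time is at most $T$. Let $\sigma_j(T)$ be the least $s\ge T$ such that $(j,s)$ is not skipped by time $T$.
\end{definition}

The function $\sigma_j$ is nondecreasing, and $T\le\sigma_j(T)\le T+M$. The values $\sigma_j(T)$ depend only on the units with indices within distance $M+1$ of $T$. Let $\sigma(T)$ be the configuration in which each token $j$ is at the end of its unit $\sigma_j(T)$.

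\begin{lemma}\label{lem:rule}
Let $T_0<T_1$. Suppose that no large certificate has a point with index in $[T_0,T_1]$. Then there is an open path from $\sigma(T_0)$ to $\sigma(T_1)$.
\end{lemma}

\begin{proof}
We claim that for $T\in[T_0,T_1]$ and $j'\ne j$,
\begin{equation}\label{eq:avoid}
 y_j(\sigma_j(T))\notin U_{j'}(t)\qquad\text{whenever }T\le t\le\sigma_{j'}(T+1).
\end{equation}
Suppose not, and put $s=\sigma_j(T)$. If $s>T$, take a small certificate showing that $(j,s-1)$ is skipped by time $T$. If $t>T+1$, take one showing that $(j',t-1)$ is skipped by time $T+1$. Unite these with the point $(j,s)$, to which we give time $T$ and blocker $(j',t)$.

If a point appears more than once, keep its least time and the corresponding blocker. This preserves (a) and (b), which ask only for upper bounds on the times of other points. Now keep the points reachable from $(j,s)$. We obtain a certificate with at most $2M+1$ points, one of which has index $T$. It is not large, so it is small. Then $(j,s)$ is skipped by time $T$, a contradiction.

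To pass from $\sigma(T-1)$ to $\sigma(T)$, advance the tokens one after another. Every vertex occupied by token $j'$ during this stage lies in a unit $t$ with $T\le t\le\sigma_{j'}(T)$. By \eqref{eq:avoid} at times $T-1$ and $T$, it differs from both the old and the new resting place of every other token.
\end{proof}

The doubling argument in this proof is modelled on that of Aizenman and Lebowitz for bootstrap percolation \cite{AL}.

\subsection{Large certificates are unlikely}

\begin{lemma}\label{lem:count}
Let $k\le cn/b$, where $c$ is a sufficiently small absolute constant. Let one token, called \emph{special}, have an arbitrary fixed route, divided into pieces, links and units as in Section~\ref{sec:letters}. Let the other, \emph{ordinary}, tokens perform independent stationary walks. Suppose that each of these is divided in a fixed way into units of $b$, $b+1$, $2b$ or $2b+1$ steps. Then, for each $T$, the probability that a large certificate has a point of index $T$ is at most $n2^{-M}$.
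\end{lemma}

\begin{proof}
Fix the size $S\in(M,2M+1]$ of the certificate. We identify the point $(j,s)$ with the end of unit $s$ of token $j$.

\smallskip\noindent
1. \emph{Shapes.} A unit is \emph{used} if it is a blocker or ends at a point of the certificate. At most $2S$ units are used. A \emph{segment} is a maximal run of consecutive used units of one token. Let $A\le2S$ be the number of ordinary segments.

Draw an arrow from the segment of each point to the segment of its blocker. All segments can be reached from the segment of the root. Choose a spanning tree of arrows directed away from that segment, and list the segments in breadth-first order. Every other segment then has a \emph{parent point}, whose blocker it contains.

The \emph{shape} records the following:
\begin{itemize}
\item the index interval of each segment, and whether it is special;
\item the numbers of steps in the ordinary units;
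\item which unit ends are points, and the times of these points;
\item the parent points and the indices of their blockers.
\end{itemize}
It does not record vertices, or which tokens own the ordinary segments.

There are at most $C^S$ shapes. Indeed, the lengths and types of the segments, and the labels of the units, take a bounded number of bits per unit. Along a maximal run of $\lambda$ consecutive points, the times are nondecreasing and lie in the index range of the run, giving at most $4^\lambda$ possibilities. The first segment has at most $CS$ possible locations, since some point has index $T$. Finally, consider another segment, of $\lambda$ units, whose parent point has time $\tau$ and blocker of index $t$. By (b) we have $0\le t-\tau\le\lambda$. So $t$ and the location of the segment can be chosen in at most $\lambda(\lambda+1)\le4^\lambda$ ways.

For each ordinary segment with a parent point, we also choose a \emph{pin}. This is a place in the blocker at which the vertex of the parent point is visited. There are at most $(4b)^A$ choices of pins. If the first segment is ordinary, we call its first place its pin.

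\smallskip\noindent
2. \emph{Reduction to independent segments.} Fix a shape and pins. Prescribe paths for the ordinary segments, and sum the probability of these paths over all assignments of tokens.

Go through the segments in order of index. A segment may be the first of its token. Then there are at most $k$ choices of token, and the prescribed starting vertex has probability $1/n$. Otherwise it follows one of at most $A$ other segments after a gap of at least $b$ steps. Then its starting vertex has conditional probability at most $\eps$. So the sum is at most $(k+nA\eps)^A$ times the probability of the same paths under the law $Q$ that makes the $A$ segments independent stationary walks.

Under $Q$, each pin agrees with its parent point with probability $1/n$, given the segments earlier in the tree order. Let $Q'$ be $Q$ conditioned on all these agreements. Let $E$ be the event that every point lies on a segment other than its own, and that every special point lies on an ordinary segment. Summing over pins, the shape contributes at most
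\begin{equation}\label{eq:shape}
 n\,\theta^A\max_{\text{pins}}Q'(E),\qquad
 \theta=4b\,(k/n+2S\eps)\le5c .
\end{equation}

\noindent
3. \emph{Crowded and isolated points.} Under $Q'$, reveal the ordinary segments in the tree order. Each consists of two \emph{arms}, running forwards and backwards from its pin, and we reveal them step by step. Since $P$ is symmetric, both arms are fresh random walks. The special points are regarded as revealed from the start.

At most $2A$ ordinary points are fewer than $b$ steps from their pin. Call any other ordinary point \emph{crowded} if its vertex
\begin{itemize}
\item lies on an earlier ordinary segment, or
\item lies on a special segment, or
\item is close to a point revealed earlier.
\end{itemize}
The special segments meet at most four pieces, so these conditions describe at most $CbM^3$ vertices. Units have at least $b$ steps, so this set is known $b$ steps before the point is revealed. The conditional probability of being crowded is therefore at most $CbM^3\eps=o(1)$.

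Call the remaining ordinary points \emph{isolated}. The special points lie in at most three pieces. If there are $S_0$ of them, we can select at least $S_0/3-M/12$ that are pairwise far, in a way depending only on the shape. Call these isolated too. All isolated points are pairwise far. If $K$ points are crowded, then
\begin{equation}\label{eq:three}
 2A+K+\#\{\text{isolated points}\}\ \ge\ S/3-M/12\ \ge\ S/4 .
\end{equation}

\noindent
4. \emph{Covering the isolated points.} For each arm, let $g$ be the number of isolated points that it visits, counting only special points and points of earlier segments. On $E$, every isolated point is counted by some arm. For an ordinary isolated point this holds because it lies on no special or earlier segment, so it must lie on a later one.

An arm has at most $6bS$ steps. After it visits one isolated point, \eqref{eq:far} bounds its probability of visiting a new one by $S(M^{-2}+6bS\eps)=o(1)$. Let $\eta=o(1)$ bound both this probability and the one in part 3. Given the past, $(g-1)^+$ is at least $t$ with probability at most $\eta^t$. Hence the conditional expectation of $\eta^{-(g-1)^+/2}$ is at most $2$.

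Let $J$ be the sum of $(g-1)^+$ over the $2A$ arms. We obtain
\[
 Q'(K\ge S/12)\le2^S\eta^{S/12},\qquad Q'(J\ge S/12)\le4^A\eta^{S/24}.
\]
On $E$, inequality \eqref{eq:three} gives $4A+K+J\ge S/4$. So either $A\ge S/48$, or one of the two displayed events occurs.

\smallskip\noindent
5. \emph{Summation.} By \eqref{eq:shape}, the probability for size $S$ is at most
\[
 nC^S\bigl((5c)^{S/48}+2^S\eta^{S/12}+16^S\eta^{S/24}\bigr).
\]
This is at most $n4^{-S}$ when $c$ is small and $n$ is large. Sum over $S>M$.
\end{proof}

\section{Proof of Lemma~\ref{lem:main} (Main)}\label{sec:mainproof}

Use the letters of Section~\ref{sec:letters}. Given $z\in\Z^k$, take the heads of the letters $\xi^j_{z_j}$. Number their units so that unit $0$ ends in the middle of each head. Let $\alpha(z)$ be the configuration $\sigma(0)$, expressed in steps of the original walks. Its position within the heads depends only on these heads. Part (b) of the lemma is clear, and the relation in part (a) is a network.

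Consider a straight edge $(z,z+\one)$, and condition on the entire sequence $\xi^i$. Regard token $i$ as special. Every token has $2WM$ units between the middles of its two heads. The rule is local, so $\sigma(0)=\alpha(z)$ and $\sigma(2WM)=\alpha(z+\one)$.

By \eqref{eq:irregular} and Lemma~\ref{lem:link}, except with probability $n^{-500}$, all the relevant pieces of the other tokens are regular and no correcting step is taken. Their units then coincide with those of a division that depends only on the fair coins. These coins are independent of the walks. Conditioning on them, we apply Lemma~\ref{lem:count} to that division, and then Lemma~\ref{lem:rule}. The edge is closed with conditional probability at most
\[
 n^{-500}+(2WM+1)\,n2^{-M}\le n^{-400}=L^{-200}.
\]

Now consider a kink $(z,z+2\one+e_j)$. Token $j$ has $6WM$ units between the middles of its first and last heads, and the other tokens have $4WM$. Leave the first $WM$ and the last $WM$ of these units of token $j$ alone, and merge the others in consecutive pairs. Now every token has $4WM$ units, and the rule near the two ends is unchanged. Regard any token other than $j$ as special. Outside an event of probability $n^{-500}$, as before, the ordinary units have $b$, $b+1$, $2b$ or $2b+1$ steps. The same argument bounds the probability that the kink is closed by $L^{-200}$.

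Finally, $k\le n=\sqrt L$. All hypotheses of Theorem~\ref{thm:perc} hold. \qed

\section{Conclusions}

The demon can fill a positive fraction of the graph, but she always needs at least two empty vertices. The following extends the known negative result for two walks on the triangle \cite{W}.

\begin{proposition}\label{prop:upper}
If $G$ is regular of degree $d\ge2$, then $\kappa(G)\le n-2$.
\end{proposition}

\begin{proof}
With $n$ or more tokens no move is possible. Take $n-1$ tokens and condition on distinct starting vertices. A sequence of $4t$ moves is determined by the path $\omega$ of the empty vertex. Each of the $d^{4t}$ paths is consistent with the walks with probability $d^{-4t}$.

Divide $\omega$ into $t$ groups of four steps. Let $F(\omega)$ count the groups of the form $v,u,v,w,v$ with $u\ne w$. In such a group two different tokens each go to $v$ and return, and they could do so in the opposite order. So if $\omega$ is consistent with the walks, at least $2^{F(\omega)}$ paths are. Whenever a consistent path exists, the sum of $2^{-F(\omega)}$ over consistent paths is therefore at least $1$. The probability that one exists is at most
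\[
 \sum_\omega d^{-4t}\,2^{-F(\omega)}=\Bigl(1-\frac{d-1}{2d^3}\Bigr)^t\longrightarrow0 .\qedhere
\]
\end{proof}

It is natural to ask whether $\kappa(K_n)=n-2$ for every $n\ge4$. The case $n=4$ is Winkler's conjecture.

For sparse graphs, the main remaining question is whether a positive density can be scheduled on expanders of bounded degree, or on three-dimensional tori. The logarithmic losses arise entirely in the local rule. Theorem~\ref{thm:perc} would apply unchanged to any better rule that meets its hypotheses. Hypothesis \eqref{eq:hyp} also excludes two-dimensional tori, about which our argument says nothing.

\section*{Glossary}

\begin{description}
\item[$L$, $\delta$, $m$] The scale of a sound network, the threshold $\delta=L^{-100}$, and the length of its kinks (Section~\ref{sec:sound}).
\item[$R$, $H$, $D$, $N$] The number of lanes, the bound on their offsets, the size parameter of a zone, and the length of a block (Section~\ref{sec:scale}).
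\item[$h(x)$] The probability of the chosen hole of the barrier $x$.
\item[$b$, $\eps$] The number of steps in a unit of a regular piece, and the largest $b$-step transition probability.
\item[$M$] The number of units in a piece, and the largest size of a small certificate.
\item[$W$] The number of pieces in a head or a tail. With a subscript, $W_j$ is an old barrier inside a new one.
\item[$\sigma(T)$] The configuration given by the local rule at time $T$.
\end{description}

\end{document}
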